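# Cut Admissibility for Positive Logic with Adjoint Modalities: A Short Proof from a Model of Contexts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nested sequent calculus of Sadrzadeh and Dyckhoff for positive logic with adjoint pairs of modalities, and give a short constructive proof that *Cut* is admissible. The left rules reduce each context to finitely many "expansions", and these determine an ordinary Kripke model on the set of all contexts. Every sequent true in this model has a cut-free derivation. The proof needs no reductions of cuts and no preliminary lemmas on weakening, contraction or invertibility; those properties are corollaries. A change to one definition covers the assumption rules used in epistemic applications.

## 1 Introduction

A binary relation gives rise to two modalities: a diamond that looks backwards along it and a box that looks forwards. They are adjoint, so they remain linked in a language without negation or implication. Sadrzadeh and Dyckhoff [14] gave a nested sequent calculus for this positive logic and used it to reason about the information of agents. Their main theorem is that *Cut* is admissible.

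In this paper we give a simpler proof of that theorem. It rests on the observation that the left rule for $\Box_A$ moves formulae only outwards, from a nested context to the one surrounding it. An antecedent can therefore be decomposed completely, from the inside out, without regard to the succedent. We call the results its *expansions*. A sequent is derivable if it is derivable for each expansion of its antecedent. In a suitable Kripke model whose worlds are contexts, each expansion satisfies the context it came from, and each world derives every formula it satisfies. These three facts give completeness without *Cut*, and so the theorem.

On the syntactic side, the original proof [14] first establishes weakening, the invertibility of five rules, contraction and a rule for removing $\top$. It then treats twenty-two forms of cut by a double induction, and three more for the assumption rules. The calculus was later extended to a logic with actions [8]. Our proof uses none of the results of these papers, and its only induction on derivations is the check of soundness.

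On the semantic side, obtaining cut admissibility from cut-free completeness is an old method, applied to nested sequents by Kashima [11] and Brünnler [5]. The closest general technique is Okada's [13], developed for distributive logics by Galatos and Jipsen [10] and simplified by Frumin [9]. It interprets formulae as closed sets of contexts. It relies on weakening and contraction, primitive in those calculi, to interpret a structural connective as a meet. In the present calculus those rules would have to be proved admissible first. We avoid both that work and the closure operator.

Several of our ingredients come from elsewhere. Contexts as worlds, and the pattern of Lemmas 3.4 and 3.5, come from normalization by evaluation [4, 6]; see [15] for a box with a left adjoint, and [7] for disjunction interpreted by covers. Exhaustive decomposition of hypotheses is familiar from focusing [1, 16]. Reading an antecedent as its own tree model is standard in strictly positive logic [3]. What we believe to be new is the use of expansions to define the accessibility relation. This allows every connective, including $\vee$ and $\bot$, to keep its usual Kripke clause.

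## 2 Sequent calculus for positive logic with adjoint modalities

### 2.1 Sequent Calculus

We recall the calculus $APML_{Tree}$ of [14]. With $p$ ranging over atoms and $A$ over agents, *formulae* $m,n$ and *items* $I$ are given by

$$m ::= \bot \mid \top \mid p \mid m\wedge m \mid m\vee m \mid \Box_A m \mid \blacklozenge_A m \qquad\qquad I ::= m \mid \Gamma^A ,$$

where a *context* $\Gamma$ is a finite, possibly empty, multiset of items. We also use $u,v,w$ for contexts. A comma denotes multiset union, and an item is identified with its singleton. Membership and inclusion always refer to the outermost level of a context.

A *context-with-a-hole* $\Delta$ is a context in which one occurrence of an item, at any depth, has been replaced by $[\,]$. Putting the items of $\Gamma$ in place of the hole gives the context $\Delta[\Gamma]$. Putting a context-with-a-hole there gives another context-with-a-hole.

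The initial sequents and rules are these:

$$\frac{}{\Gamma,p\vdash p}\,Id \qquad \frac{}{\Delta[\bot]\vdash m}\,\bot L \qquad \frac{}{\Gamma\vdash\top}\,\top R$$

$$\frac{\Delta[n_1,n_2]\vdash m}{\Delta[n_1\wedge n_2]\vdash m}\,\wedge L \qquad \frac{\Gamma\vdash n_1\quad\Gamma\vdash n_2}{\Gamma\vdash n_1\wedge n_2}\,\wedge R$$

$$\frac{\Delta[n_1]\vdash m\quad\Delta[n_2]\vdash m}{\Delta[n_1\vee n_2]\vdash m}\,\vee L \qquad \frac{\Gamma\vdash n_i}{\Gamma\vdash n_1\vee n_2}\,\vee R_i \quad (i=1,2)$$

$$\frac{\Delta[n^A]\vdash m}{\Delta[\blacklozenge_A n]\vdash m}\,\blacklozenge_A L \qquad \frac{\Gamma\vdash n}{\Gamma',\Gamma^A\vdash\blacklozenge_A n}\,\blacklozenge_A R$$

$$\frac{\Delta[(\Box_A n,\Gamma)^A,n]\vdash m}{\Delta[(\Box_A n,\Gamma)^A]\vdash m}\,\Box_A L \qquad \frac{\Gamma^A\vdash n}{\Gamma\vdash\Box_A n}\,\Box_A R$$

"Derivable" means derivable by these rules alone. Our goal is to show that the conclusion of

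$$\frac{\Gamma\vdash m\qquad\Delta[m]\vdash m'}{\Delta[\Gamma]\vdash m'}\,Cut$$

is derivable whenever its premisses are.

### 2.2 Expansions

For a context $u$, let $u/A$ be the multiset of formulae $n$ such that $\Box_A n\in u$. One use of $\Box_A L$ for each element of $u/A$ gives the derived rule

$$\frac{\Delta[u^A,\;u/A]\vdash m}{\Delta[u^A]\vdash m}\,\Box_A L^*.$$

**Definition 2.1.** The relation $\Gamma\leadsto u$, read "$u$ is an *expansion* of $\Gamma$", is generated inductively by the following clauses.

- **(E1)** $I\leadsto I$, if $I$ is an atom, $\top$, or of the form $\Box_A n$.
- **(E2)** $n_1\vee n_2\leadsto u$, if $n_1\leadsto u$ or $n_2\leadsto u$.
- **(E3)** $n_1\wedge n_2\leadsto u$, if $(n_1,n_2)\leadsto u$; and $\blacklozenge_A n\leadsto u$, if $n^A\leadsto u$.
- **(E4)** $(I_1,\dots,I_k)\leadsto(u_1,\dots,u_k)$, if $k\neq1$ and $I_j\leadsto u_j$ for each $j$.
- **(E5)** $\Gamma^A\leadsto(u^A,v)$, if $\Gamma\leadsto u$ and $u/A\leadsto v$.

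Thus $\bot$ has no expansions, and the empty context is its own only expansion. By (E4), an expansion of a context includes an expansion of each of its elements. For example, if $b=\Box_A(p\vee q)$, then the expansions of $\blacklozenge_A b$ are $(b^A,p)$ and $(b^A,q)$.

The *depth* $d(\Gamma)$ is the greatest nesting of modalities and annotations $(-)^A$ in $\Gamma$, and is $0$ if there are none. Clearly $d(u/A)\le d(u)$. The *size* of $\Gamma$ is the number of occurrences of atoms, constants, operators and annotations, with each $\blacklozenge_A$ counted twice. In (E2)–(E4), the contexts expanded in the condition have smaller size, and no greater depth, than the one expanded in the conclusion.

**Lemma 2.2.** *If $\Gamma\leadsto u$, then $d(u)\le d(\Gamma)$.*

**Proof:** Induction on the generation of $\leadsto$. Clauses (E1)–(E4) are immediate. In (E5) the inductive hypothesis gives $d(v)\le d(u/A)\le d(u)\le d(\Gamma)$, so $d(u^A,v)\le d(\Gamma)+1=d(\Gamma^A)$. ∎

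**Lemma 2.3.** *If $\Delta[u]\vdash m$ is derivable for every expansion $u$ of $\Gamma$, then $\Delta[\Gamma]\vdash m$ is derivable.*

**Proof:** Induction on the pair (depth, size) of $\Gamma$, ordered lexicographically, for all $\Delta$ at once.

- If $\Gamma$ is empty or is as in (E1), it is an expansion of itself. If it is $\bot$, use $\bot L$.
- If $\Gamma$ is $n_1\vee n_2$, apply the inductive hypothesis to $n_1$ and to $n_2$, and use $\vee L$.
- If $\Gamma$ is $n_1\wedge n_2$ or $\blacklozenge_A n$, apply the inductive hypothesis to $(n_1,n_2)$ or $n^A$, and use $\wedge L$ or $\blacklozenge_A L$.
- Suppose $\Gamma$ is $I_1,\dots,I_k$ with $k\ge2$. Then $\Delta[u_1,\dots,u_k]\vdash m$ is derivable for all choices of expansions $u_j$ of $I_j$. The inductive hypothesis for $I_1$ gives $\Delta[I_1,u_2,\dots,u_k]\vdash m$ for all choices of $u_2,\dots,u_k$. Repeat with $I_2,\dots,I_k$.
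- Suppose $\Gamma$ is $\Theta^A$, and fix an expansion $u$ of $\Theta$. By (E5), $\Delta[u^A,v]\vdash m$ is derivable for every expansion $v$ of $u/A$. By Lemma 2.2, $d(u/A)\le d(\Theta)<d(\Gamma)$. So the inductive hypothesis for $u/A$ gives $\Delta[u^A,u/A]\vdash m$, and $\Box_A L^*$ gives $\Delta[u^A]\vdash m$. This holds for every expansion $u$ of $\Theta$, so the inductive hypothesis for $\Theta$ gives $\Delta[\Theta^A]\vdash m$. ∎

## 3 Semantics

### 3.1 Relational Semantics

**Definition 3.1.** A *Kripke model* consists of a set $W$, a binary relation $R_A$ on $W$ for each agent, and a subset $[\![p]\!]\subseteq W$ for each atom. For $X\subseteq W$ put

$$\blacklozenge_A X=\{w\mid u\,R_A\,w\text{ for some }u\in X\},\qquad \Box_A X=\{u\mid u\,R_A\,w\text{ implies }w\in X\}.$$

The meaning $[\![m]\!]$ of a formula is obtained from these operations, with $\bot,\top,\wedge,\vee$ read as $\emptyset,W,\cap,\cup$. The meaning of $\Gamma^A$ is $\blacklozenge_A[\![\Gamma]\!]$. The meaning of a context is the intersection of the meanings of its items ($W$ if there are none). A sequent $\Gamma\vdash m$ is *true* in the model if $[\![\Gamma]\!]\subseteq[\![m]\!]$.

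Note the adjunction: $\blacklozenge_A X\subseteq Y$ iff $X\subseteq\Box_A Y$. Also, $[\![\Delta[\Gamma]]\!]$ is obtained from $[\![\Gamma]\!]$ by a sequence of maps, depending only on $\Delta$, of the forms $X\mapsto Y\cap X$ and $X\mapsto\blacklozenge_A X$. These maps preserve unions, including the empty one. Hence, for any $k\ge0$,

$$[\![\Gamma]\!]\subseteq\bigcup_{i=1}^k[\![\Gamma_i]\!]\quad\text{implies}\quad[\![\Delta[\Gamma]]\!]\subseteq\bigcup_{i=1}^k[\![\Delta[\Gamma_i]]\!].\tag{1}$$

**Theorem 3.2 (Soundness).** *In any Kripke model the initial sequents are true, and the rules, as well as Cut, preserve truth. So every derivable sequent is true.*

**Proof:** $Id$, $\top R$, $\wedge R$ and $\vee R_i$ are immediate. The rule $\blacklozenge_A R$ follows from monotonicity of $\blacklozenge_A$, and $\Box_A R$ from the adjunction.

Each left rule, including $\bot L$ (with $k=0$), passes from premisses $\Delta[\Gamma_i]\vdash m$, for $1\le i\le k$, to a conclusion $\Delta[\Gamma_0]\vdash m$. By (1) it suffices that $[\![\Gamma_0]\!]=\bigcup_{i=1}^k[\![\Gamma_i]\!]$. For $\bot L$, $\wedge L$, $\vee L$ and $\blacklozenge_A L$ this holds by definition. For $\Box_A L$ it holds because

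$$[\![(\Box_A n,\Gamma)^A]\!]\subseteq\blacklozenge_A\Box_A[\![n]\!]\subseteq[\![n]\!].$$

For *Cut*, the first premiss and (1) give $[\![\Delta[\Gamma]]\!]\subseteq[\![\Delta[m]]\!]$, and the second gives $[\![\Delta[m]]\!]\subseteq[\![m']\!]$. ∎

### 3.2 The Model of Contexts

**Definition 3.3.** The Kripke model $\mathbb C$ has all contexts as its worlds, with

$$[\![p]\!]=\{w\mid p\in w\},\qquad u\,R_A\,w\ \text{ iff }\ w\text{ includes }(u^A,v)\text{ for some expansion }v\text{ of }u/A.$$

In the next two lemmas, meanings are taken in $\mathbb C$.

**Lemma 3.4.** *If $w$ includes an expansion of $\Gamma$, then $w\in[\![\Gamma]\!]$.*

**Proof:** Induction on the size of $\Gamma$, for all $w$ at once. The claim is immediate for atoms and $\top$, and vacuous for $\bot$. In (E2)–(E4) it follows directly from the inductive hypothesis and the definition of meaning. Two forms remain.

- Suppose $\Gamma$ is $\Theta^A$. Then $w$ includes some $(u^A,v)$ with $\Theta\leadsto u$ and $u/A\leadsto v$. So $u\,R_A\,w$, and $u\in[\![\Theta]\!]$ by the inductive hypothesis. Hence $w\in\blacklozenge_A[\![\Theta]\!]$.
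- Suppose $\Gamma$ is $\Box_A n$. Then $\Box_A n\in w$, so $n\in w/A$. If $w\,R_A\,w'$, then $w'$ includes an expansion of $w/A$, and therefore one of $n$. By the inductive hypothesis $w'\in[\![n]\!]$. Hence $w\in\Box_A[\![n]\!]$. ∎

**Lemma 3.5.** *If $w\in[\![m]\!]$, then $w\vdash m$ is derivable.*

**Proof:** Induction on $m$, for all $w$ at once. For an atom use $Id$, and for $\top$ use $\top R$. For $\bot$ the claim is vacuous. For $\wedge$ and $\vee$ use the inductive hypothesis and the right rules.

- Suppose $m$ is $\blacklozenge_A n$. There is $u\in[\![n]\!]$ with $u\,R_A\,w$; in particular $u^A\in w$. The inductive hypothesis gives $u\vdash n$, and $\blacklozenge_A R$ gives $w\vdash\blacklozenge_A n$.
- Suppose $m$ is $\Box_A n$. For each expansion $v$ of $w/A$ we have $w\,R_A\,(w^A,v)$, so $(w^A,v)\in[\![n]\!]$, and the inductive hypothesis gives $w^A,v\vdash n$. Lemma 2.3 now gives $w^A,w/A\vdash n$. By $\Box_A L^*$ we get $w^A\vdash n$, and by $\Box_A R$ we get $w\vdash\Box_A n$. ∎

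**Theorem 3.6 (Completeness).** *Every sequent true in $\mathbb C$ is derivable.*

**Proof:** Let $[\![\Gamma]\!]\subseteq[\![m]\!]$. Each expansion $u$ of $\Gamma$ lies in $[\![\Gamma]\!]$ by Lemma 3.4, so $u\vdash m$ is derivable by Lemma 3.5. By Lemma 2.3, so is $\Gamma\vdash m$. ∎

**Theorem 3.7.** *Cut is admissible: if $\Gamma\vdash m$ and $\Delta[m]\vdash m'$ are derivable, then so is $\Delta[\Gamma]\vdash m'$.*

**Proof:** By Theorem 3.2 both premisses, and hence the conclusion, are true in $\mathbb C$. Apply Theorem 3.6. ∎

### 3.3 Consequences

The proof of the main theorem is now complete. We record three further consequences of the same argument. The first two were proved in [14], which refers to [12] for decidability.

**Corollary 3.8.** *Weakening (from $\Delta[\Gamma]\vdash m$ to $\Delta[\Gamma,\Gamma']\vdash m$) and Contraction (from $\Delta[\Gamma,\Gamma]\vdash m$ to $\Delta[\Gamma]\vdash m$) are admissible. The rules $\wedge L$, $\vee L$, $\blacklozenge_A L$, $\wedge R$ and $\Box_A R$ are invertible.*

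**Proof:** Each of these inferences preserves truth in $\mathbb C$, by (1), the meaning of $\wedge$, or the adjunction. Apply Theorems 3.2 and 3.6. ∎

A DLAM is a bounded distributive lattice with monotone maps $\blacklozenge_A$ and $\Box_A$ for each agent, the first left adjoint to the second. Sequents are interpreted in it as in Definition 3.1, with the lattice operations and order replacing the set-theoretic ones.

**Corollary 3.9.** *A sequent is derivable iff it is true under every interpretation in every DLAM.*

**Proof:** The proof of Theorem 3.2 works in any DLAM, since $x\mapsto y\wedge x$ and left adjoints preserve finite joins. Conversely, the sets of worlds of $\mathbb C$ form a DLAM, so Theorem 3.6 applies. ∎

Our proofs use neither excluded middle nor choice. Their computational content can be stated without mentioning the model.

**Corollary 3.10.** *There is an algorithm that decides whether a sequent is derivable and, if it is, returns a derivation. In particular, it returns a cut-free derivation of the conclusion of any cut with derivable premisses.*

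**Proof:** By the induction used in Lemma 2.3, each context has finitely many expansions, and they can be computed. Define "$w$ *passes* $m$" by recursion on $m$:

- $w$ passes $p$ iff $p\in w$;
- $\top,\bot,\wedge,\vee$ are read as true, false, and, or;
- $w$ passes $\blacklozenge_A n$ iff $u$ passes $n$ for some $u^A\in w$;
- $w$ passes $\Box_A n$ iff $(w^A,v)$ passes $n$ for every expansion $v$ of $w/A$.

This is a finite test. The induction of Lemma 3.5 shows that every $w\in[\![m]\!]$ passes $m$, and it builds a derivation of $w\vdash m$ from any successful test. If $\Gamma\vdash m$ is derivable, then all expansions of $\Gamma$ pass $m$, by Theorem 3.2 and Lemma 3.4. Conversely, if they all pass, Lemma 2.3 assembles their derivations into one of $\Gamma\vdash m$. ∎

## 4 Epistemic Applications

In the epistemic reading of [2, 14], $\Box_A m$ says that $A$ has the information $m$, and $\blacklozenge_A m$ describes what $A$ considers possible when $m$ holds. A scenario is specified by *assumptions* $\blacklozenge_A p\supset n$, where $p$ is an atom and $n$ is a disjunction of atoms. The calculus $APML_{Tree}^{Assn}$ has, for each assumption, the additional rule

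$$\frac{\Delta[(\Gamma,p)^A,n]\vdash m}{\Delta[(\Gamma,p)^A]\vdash m}\,Assn.$$

**Proposition 4.1.** *For any set of assumptions, Cut is admissible in $APML_{Tree}^{Assn}$.*

**Proof:** The derivations of the two premisses use only finitely many assumptions, so we may suppose the set is finite. Enlarge $u/A$ by adding the formula $n$ for each assumption $\blacklozenge_A p\supset n$ with $p\in u$. Define expansions and $\mathbb C$ using this new $u/A$.

Lemmas 2.2, 2.3, 3.4 and 3.5 used only three facts about $u/A$, and all three still hold:

1. The rule $\Box_A L^*$ is derivable. We now use $Assn$ for the added formulae.
2. We have $d(u/A)\le d(u)$, since the added formulae have depth $0$.
3. If $\Box_A n\in u$, then $n\in u/A$.

So Theorem 3.6 holds for the extended calculus.

It remains to check that $Assn$ preserves truth in the new $\mathbb C$. By (1), it suffices that $[\![(\Gamma,p)^A]\!]\subseteq[\![n]\!]$. If $w\in[\![(\Gamma,p)^A]\!]$, then $u\,R_A\,w$ for some $u$ with $p\in u$, and so $n\in u/A$. Since $w$ includes an expansion of $u/A$, it includes one of $n$, and Lemma 3.4 gives $w\in[\![n]\!]$. The proof of Theorem 3.7 now applies unchanged. ∎

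As an example, take a muddy child $A$ who cannot tell the actual situation $s$ from the situation $t$ in which $A$ is clean. With the single assumption $\blacklozenge_A s\supset s\vee t$, the expansions of $s^A$ are $(s^A,s)$ and $(s^A,t)$. Each derives $s\vee t$ by $Id$ and $\vee R_i$. Lemma 2.3 gives $s^A\vdash s\vee t$, and hence $s\vdash\Box_A(s\vee t)$.

## 5 Conclusion and Future Work

We have proved that *Cut* is admissible in $APML_{Tree}$, with or without assumption rules, by showing that derivability coincides with truth in a single Kripke model of contexts. The proof computes the cut-free derivation, but it does not supply local reduction steps as the proof in [14] does.

Two questions remain open to this method:

- The calculus of [8] has intuitionistic implication and actions. The left rule for implication depends on the derivability of a side premiss, so expansions would need a different definition.
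- Proposition 4.1 covers assumptions with any non-modal right-hand side, since it uses only that they have depth $0$. With modal right-hand sides, expansion need not terminate, and some other well-founded measure or a limit construction would be required.
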